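\documentclass[11pt]{article}
\usepackage{a4}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\heading}[1]{\medskip\par\noindent{\bf #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\K}{\mathsf{K}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\PP}{\mathsf{P}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\nerv}[1]{\mathsf{N}(#1)}
\DeclareMathOperator{\conv}{conv}

\title{A short proof of the gaps between representability,
collapsibility, and the Leray number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{representability} $\rho$ of a simplicial complex is the least
dimension in which it occurs as a nerve of convex sets. Its
\emph{collapsibility} $\gamma$ and its \emph{Leray number} $\lambda$ are a
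combinatorial and a homological lower bound for~$\rho$. Matou\v{s}ek and
Tancer proved that, for each $d\ge1$, some complex has $\gamma=d$ and
$\rho=2d-1$, and some complex has $\lambda=2d$ and $\gamma=3d$.

We give a short proof of their theorem. For the first gap we use a
different example, for which Radon's lemma takes the place of the Van
Kampen--Flores theorem. The argument involves no topology, and it yields
every value of $\rho$ from $d$ to $2d$. For the second gap we replace the
dunce hat by the six-vertex projective plane, whose relevant properties can
be checked in a few lines.
\end{abstract}

\section{Introduction}

\heading{\boldmath $d$-representability. }
Convex sets in $\R^d$ cannot intersect in arbitrary patterns. The best known
restriction is Helly's theorem: if finitely many of them have no common
point, then at most $d+1$ of them already have none.

The pattern formed by a finite family $\FF=(F_i)_{i\in I}$ is recorded by
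its \emph{nerve} $\nerv{\FF}$. This is the simplicial complex whose faces
are the empty set and all nonempty $\sigma\subseteq I$ with
$\bigcap_{i\in\sigma}F_i\ne\emptyset$. Members of a family may be repeated
or empty; an empty member contributes no vertex. Nerves of convex sets in
$\R^d$, and complexes isomorphic to them, are called
\emph{$d$-representable}. Only finite complexes occur in this paper. For
background, see the surveys \cite{Tan13,PP26}.

\heading{\boldmath $d$-collapsibility and $d$-Leray complexes. }
Call a face $\sigma$ of a complex $\K$ \emph{free} if exactly one maximal
face, possibly $\sigma$ itself, contains it. An \emph{elementary
$d$-collapse} deletes a free face with at most $d$ vertices, together with
all faces containing it. If a sequence of such steps deletes all faces of
$\K$, then $\K$ is \emph{$d$-collapsible}. For instance, a full simplex is
$0$-collapsible, since its empty face is free.

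For a set $X$ of vertices, the \emph{induced subcomplex} $\K[X]$ consists of
the faces contained in $X$. The complex $\K$ is \emph{$d$-Leray} if the
reduced rational homology $\tilde H_j(\K[X];\Q)$ is zero for all $X$ and all
$j\ge d$.

Let $\rho(\K)$, $\gamma(\K)$, and $\lambda(\K)$ denote the least $d$ for
which $\K$ is $d$-representable, $d$-collapsible, and $d$-Leray,
respectively. Wegner \cite{Weg75} showed that
$\lambda(\K)\le\gamma(\K)\le\rho(\K)$.

\heading{Results. }
Both of Wegner's inequalities can be far from tight. The main theorem of
Matou\v{s}ek and Tancer \cite{MT09} consists of the case $r=2d-1$ of
part~(a) below, together with part~(b).

\begin{theorem}\label{t:main}\

{\rm (a)} For all integers $d$ and $r$ with $1\le d\le r\le 2d$, some
complex $\K$ satisfies $\gamma(\K)=d$ and $\rho(\K)=r$.

{\rm (b)} For each integer $d\ge1$, some complex $\K$ satisfies
$\lambda(\K)=2d$ and $\gamma(\K)=3d$.
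\end{theorem}

To obtain the example for (a), take all nonempty proper subsets of
$[r+1]=\{1,\dots,r+1\}$, add a new element $0$ to those with more than $d$
elements, and form the nerve. Complementary sets remain disjoint, because
one of them has at most $d$ elements, and this determines~$\rho$. The large
sets now have a common element, and this bounds~$\gamma$. The next two
propositions make these statements precise.

\begin{proposition}\label{p:rep}
Let $n\ge2$. For each nonempty proper subset $A$ of $[n]$, let $F_A$ be
either $A$ or $A\cup\{0\}$, and suppose that
$F_A\cap F_{[n]\setminus A}=\emptyset$ for all $A$. Then the nerve $\K$ of
the sets $F_A$ has $\rho(\K)=n-1$.
\end{proposition}

\begin{proposition}\label{p:col}
Let $d\ge0$, and let $\FF$ be a finite family of finite sets. If some
element $p$ belongs to all members of $\FF$ that have more than $d$
elements, then $\nerv{\FF}$ is $d$-collapsible.
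\end{proposition}

The example for (b) is the join of $d$ copies of the six-vertex
triangulation of the real projective plane. The only result that we use
without proof is the K\"unneth formula over a field, and only in (b).

\heading{Earlier proofs. }
In \cite{MT09}, the first gap comes from the nerve of a complex that, by the
Van Kampen--Flores theorem, does not embed in $\R^{2d-2}$. A representation
of the nerve is turned into an embedding, and the nerve is collapsed by
means of ``minimal exclusion sequences''. Tancer \cite{Tan11a} simplified
the collapsing argument; see also Lew \cite{Lew19}.

The shortest earlier route that we know goes through another result of
Tancer \cite{Tan11b}: the barycentric subdivision of the $(d-1)$-skeleton of
the $2d$-simplex is not $(2d-2)$-representable. This complex is
$d$-collapsible simply because of its dimension. However, the lower bound on
$\rho$ needs the Van Kampen--Flores theorem for continuous maps, and the
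matching upper bound is the theorem of Wegner and Perel'man that
$k$-dimensional complexes are $(2k+1)$-representable (see \cite{Tan13}).
White \cite{Whi22} developed this topological method further. Tancer
\cite{Tan10} also showed that $\rho$ is unbounded on $2$-collapsible
complexes. That gap is larger than ours, but its proof rests on Pach's
selection theorem and does not give the value of~$\rho$. In
Proposition~\ref{p:rep}, the lower bound is one application of Radon's lemma,
and the upper bound is a simplex subdivided at its barycenter.

We have not seen the example for (a) elsewhere, but the tools used to analyze
it are known. Choosing points in intersections and taking a Radon partition
goes back to Radon's proof of Helly's theorem \cite{Rad21}, and it is also a
step in \cite{MT09}. The fact that one side of a Radon partition must be
small is used in \cite{BFZ14} to derive the Van Kampen--Flores theorem from
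the topological Radon theorem. A similar factor of two between a Radon number
and a dimension appears in \cite{CCHMY24}. Proposition~\ref{p:col} extends
the result of \cite{MT09} for families with no large members, and the passage
from a link to the whole complex in its proof is Tancer's
\cite[Proposition~1.2]{Tan11a}.

For (b) the gain is smaller. Taking joins and applying the K\"unneth formula
is the idea of \cite{MT09}, and so is showing that no collapse can begin. The
building block there is a triangulated dunce hat, whose properties are quoted
from \cite{Weg75}. Our building block is the classical example of a complex
whose homology depends on the field (see Reisner \cite{Rei76}), and we verify
all that we need about it. As in \cite{MT09}, the Leray number is defined
over~$\Q$. Our example works over every field of characteristic other
than~$2$; in characteristic~$2$ one should keep the dunce hat.

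\heading{Open problems. }
Matou\v{s}ek and Tancer asked whether $\rho$ is bounded by a function of
$\gamma$, and whether $\gamma$ is bounded by a function of $\lambda$. The
first answer is negative by \cite{Tan10}. As far as we know, the second
question is still open, and the present arguments do not settle it.

\section{Representability of the Nerve and Radon Partitions}

This section contains the proof of Proposition~\ref{p:rep}. We begin with
Radon's lemma \cite{Rad21} and, for completeness, its usual proof.

\begin{lemma}\label{l:radon}
Let $x_1,\dots,x_n$ be points of $\R^m$, not necessarily distinct, where
$n\ge m+2$. Then $[n]$ can be partitioned into nonempty sets $A$ and $B$ so
that $\conv\{x_i:i\in A\}$ meets $\conv\{x_i:i\in B\}$.
\end{lemma}

\begin{proof}
The $m+1$ linear equations $\sum_i c_ix_i=0$, $\sum_i c_i=0$ have a nonzero
solution. Put $A=\{i:c_i>0\}$ and $B=[n]\setminus A$, and divide the identity
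$\sum_{i\in A}c_ix_i=\sum_{i\in B}(-c_i)x_i$ by the positive number
$\sum_{i\in A}c_i=\sum_{i\in B}(-c_i)$.
\end{proof}

\begin{proof}[\bf Proof of Proposition~\ref{p:rep}]
Suppose that convex sets $C_A\subseteq\R^m$, with $m\le n-2$, have the same
nerve as the sets $F_A$. For each $i\in[n]$, the sets $F_A$ with $i\in A$
share the element $i$, so we can choose a point
$x_i\in\bigcap_{A\ni i}C_A$. By convexity, each $C_A$ contains
$\conv\{x_i:i\in A\}$. Lemma~\ref{l:radon} thus gives complementary sets $A$
and $B$ with $C_A\cap C_B\ne\emptyset$, although $F_A\cap F_B=\emptyset$.
This contradiction shows that $\rho(\K)\ge n-1$.

For the opposite inequality, let $u_1,\dots,u_n$ be the vertices of a simplex
in $\R^{n-1}$, let $u_0$ be its barycenter, and put
\[
C_A=\conv\{u_i:i\in F_A\}.
\]
If some of the sets $F_A$ share an element $i$, then the corresponding sets
$C_A$ share $u_i$. Conversely, let $x\in C_A$, and write $x$ as a convex
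combination $\sum_{i=0}^n\alpha_iu_i$ with $\alpha_i=0$ for $i\notin F_A$.
The barycentric coordinates of $x$ with respect to $u_1,\dots,u_n$ are
$\alpha_i+\alpha_0/n$, $i\in[n]$. Since $A\ne[n]$, the smallest of them is
$\alpha_0/n$. Hence $\alpha_0$, and then all the $\alpha_i$, depend only on
$x$ and not on $A$. An index $i$ with $\alpha_i>0$ therefore belongs to every
$F_A$ for which $x\in C_A$. So the two families have the same nerve, and
$\rho(\K)\le n-1$.
\end{proof}

\section{Collapsibility of the Nerve}

We now prove Proposition~\ref{p:col}, and then we deduce
Theorem~\ref{t:main}(a).

\begin{proof}[\bf Proof of Proposition~\ref{p:col}]
Let $\FF=(F_i)_{i\in I}$. We use induction on $|I|$, for all $d$ at once.
Empty members do not affect the nerve, so we discard them. If all members
contain $p$ (in particular, if $I=\emptyset$), then the nerve is a full
simplex and we are done.

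Otherwise, choose $v\in I$ with $p\notin F_v$. Then $1\le|F_v|\le d$. Let
$\LL$ be the nerve of the family $(F_i\cap F_v)_{i\ne v}$. A member of this
family with more than $d-1$ elements equals $F_v$, so any element of $F_v$
belongs to all such members. By induction, $\LL$ can be deleted by elementary
$(d-1)$-collapses, say at the free faces $\sigma_1,\dots,\sigma_m$.

The map $\sigma\mapsto\sigma\cup\{v\}$ is a bijection from $\LL$ onto the set
of faces of $\nerv{\FF}$ containing $v$, and it preserves inclusion in both
directions. Hence $\sigma_1\cup\{v\},\dots,\sigma_m\cup\{v\}$ define
successive elementary $d$-collapses of $\nerv{\FF}$, which delete exactly the
faces containing $v$. What remains is the nerve of $(F_i)_{i\ne v}$, and it
is $d$-collapsible by induction.
\end{proof}

The following standard observation gives the lower bound on $\gamma$ in both
parts of the theorem.

\begin{lemma}\label{l:low}
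If every free face of some induced subcomplex $\K[X]$ has at least $k$
vertices, then $\gamma(\K)\ge k$.
\end{lemma}

\begin{proof}
In a sequence of collapses that deletes all of $\K$, consider the first step
that deletes a face of $\K[X]$. Let $\sigma$ be the free face of this step,
and let $\tau$ be the maximal face containing it at that moment. Then
$\sigma\in\K[X]$. Since $\K[X]$ is still intact, each of its faces containing
$\sigma$ lies in $\tau\cap X$, which is itself a face of $\K[X]$. So $\sigma$
is free in $\K[X]$, and $|\sigma|\ge k$.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:main}(a)]
Put $n=r+1$, so that $d+1\le n\le 2d+1$. Let $\K$ be the nerve of the sets
\[
F_A=\begin{cases}
A & \text{if } |A|\le d,\\
A\cup\{0\} & \text{if } |A|>d,
\end{cases}
\qquad\text{where }\emptyset\ne A\subsetneq[n].
\]
As $n\le2d+1$, a set and its complement cannot both have more than $d$
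elements. Thus Proposition~\ref{p:rep} applies, and $\rho(\K)=r$.
Proposition~\ref{p:col} with $p=0$ gives $\gamma(\K)\le d$.

Finally, let $X$ consist of the $d+1$ subsets of $[d+1]$ of size $d$. Any $d$
of them have a common element, but all $d+1$ do not, so $\K[X]$ is the
boundary of a $d$-simplex. A face of $\K[X]$ with fewer than $d$ vertices
omits at least two vertices, and so it lies in at least two maximal faces.
Lemma~\ref{l:low} gives $\gamma(\K)\ge d$.
\end{proof}

\section{Collapsibility Versus the Rational Leray Number}

It remains to prove Theorem~\ref{t:main}(b).

The \emph{join} $\K*\LL$ of two complexes, placed on disjoint vertex sets,
has the faces $\sigma\cup\tau$ with $\sigma\in\K$ and $\tau\in\LL$. We
collect the reduced Betti numbers of a complex in the polynomial
\[
\beta_{\K}(z)=\sum_{k\ge0}\dim\tilde H_{k-1}(\K;\Q)\,z^k,
\]
which equals $1$ for $\K=\{\emptyset\}$. The K\"unneth formula then reads
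\begin{equation}\label{e:kun}
\beta_{\K*\LL}(z)=\beta_{\K}(z)\,\beta_{\LL}(z).
\end{equation}
Indeed, if faces with $k$ vertices are placed in degree $k$, the augmented
chain complex of $\K*\LL$ is the tensor product of those of $\K$ and $\LL$.
Over a field, the homology of a tensor product of chain complexes is the
tensor product of their homologies \cite[Theorem~3B.5]{Hat02}.

Let $\PP$ be the complex on $\Z_5\cup\{\infty\}$ whose maximal faces are the
ten triangles
\[
s_i=[i,i+1,i+2],\qquad t_i=[\infty,i,i+2]\qquad(i\in\Z_5),
\]
oriented as written. (The $s_i$ form a M\"obius band, and the $t_i$ form a
cone over its boundary.)

\begin{lemma}\label{l:plane}\

{\rm (i)} Every pair of vertices of $\PP$ lies in two triangles.

{\rm (ii)} $\PP$ has no nonzero $2$-cycle over $\Q$.

{\rm (iii)} $\PP[\{0,1,3\}]$ is the boundary of a triangle.
\end{lemma}

\begin{proof}
The pair $\{i,i+1\}$ lies in $s_{i-1}$ and $s_i$, the pair $\{i,i+2\}$ in
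$s_i$ and $t_i$, and the pair $\{\infty,i\}$ in $t_{i-2}$ and $t_i$. This
proves (i), and (iii) follows because $\{0,1,3\}$ is not among the ten
triangles.

In the boundary of a chain $\sum_i(a_is_i+b_it_i)$, the edge $[i,i+1]$ has
coefficient $a_{i-1}+a_i$, and the edge $[i,i+2]$ has coefficient $b_i-a_i$.
For a cycle we thus have $a_i=-a_{i-1}$ and $b_i=a_i$ for all $i$. Going once
around $\Z_5$ gives $a_i=(-1)^5a_i$, so all the coefficients vanish.
\end{proof}

\begin{proof}[\bf Proof of Theorem~\ref{t:main}(b)]
Let $\K$ be the join of $d$ copies of $\PP$. Its maximal faces consist of one
triangle from each copy, so they have $3d$ vertices. Repeatedly deleting a
maximal face shows that $\gamma(\K)\le3d$. A face with fewer than $3d$
vertices has at most two vertices in some copy, and by
Lemma~\ref{l:plane}(i) these can be completed to a triangle in at least two
ways. Such a face is not free, so $\gamma(\K)=3d$ by Lemma~\ref{l:low}.

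An induced subcomplex of $\K$ has the form $\LL=\PP[X_1]*\dots*\PP[X_d]$. By
Lemma~\ref{l:plane}(ii), no $\PP[X_j]$ has homology in dimension $2$ or
higher, so each $\beta_{\PP[X_j]}$ has degree at most~$2$. By \eqref{e:kun},
$\beta_{\LL}$ has degree at most $2d$, which says that $\K$ is $2d$-Leray. If
we take $X_j=\{0,1,3\}$ for all $j$, then each factor equals $z^2$ by
Lemma~\ref{l:plane}(iii). In this case $\beta_{\LL}(z)=z^{2d}$, so
$\tilde H_{2d-1}(\LL;\Q)\ne0$. Hence $\lambda(\K)=2d$.
\end{proof}

\end{document}
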